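# Logarithmic superfluid weight of the Lieb lattice at the band touching, beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The attractive Hubbard model on the uniform Lieb lattice, whose flat band touches a Dirac cone, is studied at zero temperature without projection or mean-field approximation. It is proved that at weak coupling the superfluid weight in the thermodynamic limit is $\nu(1-\nu)(U/\pi)\ln(J/U)$ to leading order, where $\nu$ is the flat-band filling. The superconducting phase is fixed by a weak pairing field $\eta$. The upper bound holds for arbitrarily small $\eta$. The matching lower bound holds down to $\eta=(U^2/J)\ln^{3/2}(J/U)$, far below the flat-band pairing gap $U/4$. The proof uses an inequality, valid at every coupling, that bounds the linear-response stiffness from below by the energy cost of a finite twist.

---

A single particle in a flat band has no group velocity, so any supercurrent must be generated by interactions. BCS theory relates the resulting superfluid weight $D_{\rm s}$ to the quantum metric [1]. Julku *et al.* [2] applied this theory to the Lieb lattice, with the flat band isolated by staggered hopping, and found $D_{\rm s}$ proportional to the attraction $U$ times the integrated metric. The metric must in general be minimized over the orbital positions [3]. For an interaction projected onto an isolated band with uniform pairing, the BCS state is an exact ground state [2,4]. In that setting the BCS stiffness was conjectured to be exact [5], and this has recently been proved [6,7].

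The Lieb lattice with equal hoppings $J$ lies outside these results. Its flat band touches two dispersive bands, the integrated metric diverges [2], and projection is not justified at any $U$. Mean-field theory replaces the divergence by a law of the form $U\ln(J/U)$ [3,8]. Beyond mean field the model has been studied numerically [9,10], and Ref. [9] finds sizable fluctuation corrections at $U=J$.

To our knowledge, it has not been proved that the logarithm survives in the many-body problem. The known rigorous upper bounds either are of order $J$ or require an isolated band [11,12], and the known lower bounds [5–7] require projection.

Here we prove the logarithmic law, with its coefficient, for the full three-band Hamiltonian in the thermodynamic limit. The main obstacle is that $D_{\rm s}$ is a second derivative of an extensive energy, so energy estimates alone cannot bound it from below. We remove this obstacle by an inequality that compares $D_{\rm s}$ with the cost of a finite modulation of the phase. The only regulator is a weak symmetry-breaking field, whose allowed range is stated in Theorem 2.

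*Hubbard model on the Lieb lattice —* We set $\hbar$ and the lattice constant to one and identify a site $x$ with its position $(x_1,x_2)$. The B sites are at integer points. The A and C sites are displaced from them by $(\frac12,0)$ and $(0,\frac12)$. Let $\varepsilon_x=1$ on A and C, and $\varepsilon_x=-1$ on B. The lattice is periodic with $N_c=L^2$ cells and $L$ odd.

The hopping matrix is $h_{xy}=J$ for nearest neighbours. In the basis (A, B, C) its Bloch form is

$$
h(p)=E_p\begin{pmatrix}0&\cos\varphi_p&0\\ \cos\varphi_p&0&\sin\varphi_p\\0&\sin\varphi_p&0\end{pmatrix},\qquad
E_p(\cos\varphi_p,\sin\varphi_p)=2J\Big(\cos\frac{p_1}2,\cos\frac{p_2}2\Big).
\tag{1}
$$

The bands are $0$ and $\pm E_p$. They meet at $(\pi,\pi)$, which is not an allowed momentum for odd $L$. Let $\kappa$ be the distance from this point. Near it, $E_p\simeq J\kappa$ and $\varphi_p$ is a polar angle up to $O(\kappa^2)$. The flat-band Bloch function is $(-\sin\varphi_p,0,\cos\varphi_p)$, and its quantum metric $(\partial_1\varphi_p)^2$ satisfies

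$$
\int_{\kappa>\kappa_0}\frac{d^2p}{(2\pi)^2}\,(\partial_1\varphi_p)^2=\frac1{4\pi}\ln\frac1{\kappa_0}+O(1).
\tag{2}
$$

We study, on the whole Fock space,

$$
\begin{aligned}
\mathcal H[\theta]={}&\sum_{x,y,\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}-U\sum_x\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big)\\
&-\eta\sum_x\Big[2\sqrt{\nu(1-\nu)}\,\big(e^{i\theta_x}c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}+{\rm H.c.}\big)+(2\nu-1)\,\varepsilon_x(n_x-1)\Big].
\end{aligned}
\tag{3}
$$

The field of strength $\eta>0$ selects one state from Lieb's degenerate pseudospin multiplet [13]. At $\nu=\frac12$ it is a pure pairing field. At $\theta=0$ the mean particle number is exactly $2N_c(1+\nu)$, so $\nu\in[0,1]$ is the flat-band filling (Appendix A).

Let $\mathcal E[\theta]$ be the ground-state energy, and put $\mathcal E''(\theta)=\partial_s^2\mathcal E[s\theta]|_{s=0}$. A slowly varying phase costs an energy $D_{\rm s}|\nabla\theta|^2/8$ per cell. Accordingly we define

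$$
D_L=\frac{8}{N_ck_0^2}\,\mathcal E''(\cos k_0x_1),\qquad k_0=\frac{2\pi}L .
\tag{4}
$$

At $\nu=\frac12$, $D_L$ agrees as $L\to\infty$ with both the Kohn curvature and the static transverse current response of Ref. [14] (Appendix D).

*Finite twists and linear response —* The first result holds at every coupling.

**Theorem 1.** *Let $\nu=\frac12$ and $U,\eta>0$.*

*(a) There are numbers $w_{xy}\ge0$ such that $\mathcal E''(\theta)=\frac12\sum_{x,y}w_{xy}(\theta_x-\theta_y)^2$.*

*(b) For every $\theta$, $\mathcal E[\theta]\ge\mathcal E[0]$. If $\max_x|\theta_x|\le\theta_0<1$, then*

$$
\mathcal E[\theta]-\mathcal E[0]\le\frac{\mathcal E''(\theta)}{2(1-\theta_0^2)}.
\tag{5}
$$

The proof is in Appendix A. The factor in (5) does not depend on the volume, on $\eta$, or on the wavelength of $\theta$.

By (a) and translation invariance, for $k=mk_0\in(0,\pi)$,

$$
\mathcal E''(\cos kx_1)=\tfrac12\sum_{x,y}w_{xy}\,[1-\cos k(x_1-y_1)].
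$$

Since $1-\cos ms\le m^2(1-\cos s)$, this is at most $m^2\mathcal E''(\cos k_0x_1)$. Combining with (5) gives

$$
D_L\ \ge\ 16\,(1-\theta_0^2)\,\frac{\mathcal E[\theta_0\cos kx_1]-\mathcal E[0]}{N_c\,\theta_0^2k^2}.
\tag{6}
$$

Both $k$ and $\theta_0$ can stay fixed as $L\to\infty$. An estimate of an energy density therefore gives a lower bound on the stiffness.

*Superfluid weight —* Write $\ell=\ln(J/U)$.

**Theorem 2.** *There are absolute constants $c,C>0$ such that the following holds for $0<U\le cJ$ and every $\nu\in[0,1]$.*

*(i) If $0<\eta\le U/\sqrt\ell$, then*

$$
\limsup_{L\to\infty}D_L\le\nu(1-\nu)\frac U\pi\big(\ell+C\sqrt\ell\big).
\tag{7}
$$

*(ii) If in addition $\eta\ge U^2\ell^{3/2}/J$, then*

$$
\liminf_{L\to\infty}D_L\ge\nu(1-\nu)\frac U\pi\big(\ell-C\sqrt\ell\big).
\tag{8}
$$

At half filling the leading term is $(U/4\pi)\ln(J/U)$. This is $U$ times the integral (2) with $\kappa_0=U/J$.

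The lower bound (Appendix C) applies (6) at $k\simeq U\ell/J$. We rotate the exact twisted ground state by the band-diagonal part of the phase and use it as a trial state for the untwisted Hamiltonian. The unknown correlation energy, of order $U^2/J$ per cell, cancels in this comparison. That cancellation is needed because the twist costs only about $U^3\ell^2/J^2$ per cell. The upper bound (Appendix D) uses a trial state obtained from the exact ground state by parallel transport of the Bloch functions.

*Discussion —* Theorem 2 shows that the geometric mechanism of Ref. [2] controls the superfluid weight even when the flat band is not isolated. The interaction cuts off the divergent metric at momenta of order $U/J$. Fluctuations do not change the coefficient of the logarithm.

The upper bound is uniform in $\eta$, so it also holds in the limit $\eta\to0$ taken after $L\to\infty$. We have not proved the lower bound in that limit at fixed $U$. Our argument stops at $\eta=U^2\ell^{3/2}/J$. This is smaller than the mean-field gap $\Delta_{\rm A}=U/4$ by a factor that vanishes as $U\to0$, and it exceeds $\Delta_{\rm B}\sim U^2/J$ [2] by a logarithmic factor. The leading term is independent of $\eta$ throughout the allowed range, so it is produced by the interaction. The constant inside the logarithm and the behaviour at positive temperature are not determined here.

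## Appendix A: Determinant representation and proof of Theorem 1

In the appendices $J=1$, and $C$ denotes absolute constants. The operator $c^\dagger(f)$ creates the one-particle state $f$, and $e_{x\sigma}$ is the site basis. We write $d\Gamma(Z)$ for the second quantization of a one-particle operator $Z$, and $\Gamma(u)$ for the Fock-space unitary induced by $u$. Functions on the lattice act as diagonal matrices.

The auxiliary-field representation below is standard [15], as is the use of an indefinite metric to obtain positive weights [16]. Lemma 1 is of the Lee–Yang type studied in Ref. [17], and we claim no novelty for it.

### 1. Mapping to the repulsive model

The substitution $c_{x\downarrow}\to\varepsilon_xc^\dagger_{x\downarrow}$ turns (3) into $K+V-\eta\sum_x\varepsilon_x\mathbf n_x\cdot\mathbf s_x$, where

$$
K=d\Gamma(h),\qquad V=U\sum_x\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big),\qquad \mathbf s_x=c_x^\dagger\boldsymbol\sigma c_x .
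$$

The unit vector $\mathbf n_x$ has third component $2\nu-1$ and azimuth $-\theta_x$. For $\nu=\frac12$, a global spin rotation gives $\mathbf n_x=(\sin\theta_x,0,\cos\theta_x)$ and

$$
H[\theta]=K+V-\eta M_\theta,\qquad M_\theta=d\Gamma(\varepsilon R\sigma_zR^\dagger),\qquad R=e^{-i\theta\sigma_y/2}.
\tag{A1}
$$

We write $M=M_0$.

**Lemma 1.** *$H[0]$ has a unique ground state $\Omega$, with $N_\uparrow=2N_c$ and $N_\downarrow=N_c$. In every sector,*

$$
H[0]\ge\mathcal E[0]+\eta\big(|N_\uparrow-2N_c|+|N_\downarrow-N_c|\big).
$$

This lemma, proved below, reduces general $\nu$ to $\nu=\frac12$. For uniform $\mathbf n$ it implies that $\langle\mathbf s_x\rangle$ is parallel to $\mathbf n$ and that $\sum_x\langle\mathbf s_x\rangle=N_c\mathbf n$. The second fact gives the particle number stated after (3). The first shows that the energy is stationary with respect to each $\mathbf n_x$. A small phase displaces $\mathbf n_x$ by $2\sqrt{\nu(1-\nu)}\,\theta_x$ along one common tangent direction. Rotation invariance then gives, exactly,

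$$
D_L(\nu)=4\nu(1-\nu)\,D_L(\tfrac12).
\tag{A2}
$$

From now on $\nu=\frac12$.

### 2. Auxiliary fields and proof of Lemma 1

Let $\tau=\beta/N$ and $Z_N[\theta]={\rm Tr}\,(e^{-\tau K}e^{-\tau V}e^{\tau\eta M_\theta})^N$. Up to a constant, $V=\frac U2\sum_x(n_x-1)^2$. Moreover $e^{-\tau U(n-1)^2/2}=\mathbb E\,e^{i\xi(n-1)}$ for a centred Gaussian $\xi$ of variance $\tau U$. Hence $Z_N[\theta]={\rm const}\cdot\mathbb E\,\omega[\theta]$, where

$$
\omega[\theta]=e^{-i\sum\xi}\det\Big(1+\prod_{j=1}^Nb_jF\Big),\qquad b_j=e^{-\tau h}e^{i\xi_j},\qquad F=e^{\tau\eta\,\varepsilon\,\mathbf n\cdot\boldsymbol\sigma}.
$$

Since $\varepsilon h\varepsilon=-h$, we have $b_j^\dagger\varepsilon b_j=b_j\varepsilon b_j^\dagger=\varepsilon$.

At $\theta=0$ the two spins evolve with $T_\pm=\prod_jb_je^{\pm\tau\eta\varepsilon}$. These satisfy $T_-=\varepsilon(T_+^\dagger)^{-1}\varepsilon$ and $\det T_+=e^{i\sum\xi+\beta\eta N_c}$. Let $\mathsf e_m$ be the $m$th elementary symmetric polynomial in the eigenvalues of $T_+$. The sector $(N_\uparrow,N_\downarrow)$ contributes

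$$
e^{-\beta\eta N_c}\,\mathsf e_{N_\uparrow}\,\overline{\mathsf e_{3N_c-N_\downarrow}}
\tag{A3}
$$

to $\omega[0]$. Summing over sectors gives $\omega[0]=e^{-\beta\eta N_c}|\det(1+T_+)|^2$.

For $|\eta'|<\eta$ we have $\varepsilon e^{2\tau\eta\varepsilon}>e^{2\tau\eta'}\varepsilon$, and therefore $T_+^\dagger\varepsilon T_+>e^{2\beta\eta'}\varepsilon$. Thus $T_+$ has no eigenvalue of modulus $e^{\beta\eta'}$. In particular $\omega[0]>0$. Switching off $h$ and $\xi$ continuously shows that $2N_c$ eigenvalues have modulus at least $e^{\beta\eta}$, and the other $N_c$ have modulus at most $e^{-\beta\eta}$.

For large $\beta$ it follows, uniformly in $\xi$ and $N$, that

$$
|\mathsf e_m|\le2\cdot8^{N_c}\,e^{-\beta\eta|m-2N_c|}\,|\mathsf e_{2N_c}|.
$$

Insert this in (A3), average over $\xi$, and let $N\to\infty$ and then $\beta\to\infty$. This proves the inequality in Lemma 1.

Lieb's first theorem [13] states that an attractive Hubbard model on a connected lattice, with real hopping and real site potentials, has a unique ground state at each even particle number, and that this state is a singlet. Applying $c_{x\downarrow}\to\varepsilon_xc^\dagger_{x\downarrow}$ to $H[0]$ maps the sector $(2N_c,N_c)$ to such a model with $2N_c$ particles of each spin. This proves uniqueness. ∎

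### 3. Proof of Theorem 1

Work on the space-time lattice, with indices $i,j$, and extend $\theta$ and $\varepsilon$ to be constant in time. Let $\mathbf b$ be the cyclic block matrix with blocks $b_j$ and antiperiodic boundary condition, so that $\det(1+\prod b_jF)=\det(1-\mathbf bF)$. It satisfies $\mathbf b\varepsilon\mathbf b^\dagger=\varepsilon$.

Put $t=\tanh(\tau\eta/2)$ and $\pi_\pm=(1\pm\mathbf n\cdot\boldsymbol\sigma)/2$. Then

$$
(1-\mathbf bF)(1-t\varepsilon\,\mathbf n\cdot\boldsymbol\sigma)=G_+\pi_++G_-\pi_-,\qquad G_\pm=(1-\mathbf b)\mp t(1+\mathbf b)\varepsilon .
$$

The second factor on the left has a determinant independent of $\theta$. The matrices $G_\pm$ are invertible because $\omega[0]\neq0$. Also

$$
G_+G_+^\dagger-G_-G_-^\dagger=-4t(\varepsilon-\mathbf b\varepsilon\mathbf b^\dagger)=0,
$$

so $S=G_+^{-1}G_-$ is unitary.

Thus $\omega[\theta]$ is a $\theta$-independent multiple of $\det(\pi_++S\pi_-)$. This is the determinant of $S$ compressed to the range of $\pi_-$. That range is spanned by the spinors $(-\sin\frac{\theta_i}2,\cos\frac{\theta_i}2)$, so the compression has entries $S_{ij}\cos\frac{\theta_i-\theta_j}2$. Conjugating by $e^{-i\theta/2}$ gives

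$$
\mathcal R[\theta]:=\frac{\omega[\theta]}{\omega[0]}=\det\frac{1+\mathcal T}2,\qquad \mathcal T=S^\dagger e^{-i\theta}Se^{i\theta}.
\tag{A4}
$$

Consequently $Z_N[\theta]/Z_N[0]=\langle\mathcal R[\theta]\rangle$, where the average is over the probability measure obtained by weighting the Gaussian with $\omega[0]$. Since $\mathcal T$ is unitary, $|\mathcal R|\le1$, and so $Z_N[\theta]\le Z_N[0]$.

Now let $\max|\theta_x|\le\theta_0<1$. Then $\|\mathcal T-1\|\le2\theta_0$, so the eigenphases $\alpha_n\in(-\pi,\pi)$ of $\mathcal T$ obey $\sin^2(\alpha_n/2)\le\theta_0^2$. As $\det\mathcal T=1$, their sum is a multiple of $2\pi$. It vanishes by continuity along $s\theta$, $0\le s\le1$. Hence $\mathcal R=\prod_n\cos(\alpha_n/2)>0$. Furthermore,

$$
\sum_n\sin^2\frac{\alpha_n}2=\frac14\sum_{i,j}|S_{ij}|^2\,|e^{i\theta_i}-e^{i\theta_j}|^2\le q(\theta):=\frac14\sum_{i,j}|S_{ij}|^2(\theta_i-\theta_j)^2 .
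$$

Using $-\ln(1-y)\le y/(1-y)$, we obtain

$$
\mathcal R[s\theta]=1-\tfrac12s^2q(\theta)+O(s^4),\qquad -\ln\mathcal R[\theta]\le\frac{q(\theta)}{2(1-\theta_0^2)}.
$$

The first relation shows that the second variation of $-\beta^{-1}\ln Z_N$ is $\langle q(\theta)\rangle/\beta$, which has the form in (a). The second relation and Jensen's inequality give (5) for this free energy.

Finally let $N\to\infty$ and then $\beta\to\infty$. Because $\Omega$ is nondegenerate, both limits are uniform for $s$ in a complex neighbourhood of zero. The second derivatives therefore converge as well. ∎

## Appendix B: Excitation densities and normal ordering

Below, $U$ is small, $0<\eta\le U/\sqrt\ell$, and $L$ is large depending on $U$. An overbar denotes the average over allowed momenta. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

### 1. Reference state

Let $P$ and $P_\pm$ project on the flat band and the dispersive bands, and put $Q=1-P$. Let $\chi$ be the indicator of the A and C sites. Then

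$$
\varepsilon P=\chi P=P,\qquad P_{xx}=\tfrac12\chi_x,\qquad (P_+)_{xx}=(P_-)_{xx}.
$$

We normal order with respect to the Slater determinant with projector $\Pi=P_-+P\otimes|{\uparrow}\rangle\langle{\uparrow}|$.

For a state with one-particle density matrix $\gamma$, define

$$
\mathcal N=(1-\Pi)\gamma(1-\Pi)+\Pi(1-\gamma)\Pi,\qquad \rho_{\rm d}=\frac{{\rm tr}\,Q\mathcal N}{N_c},\qquad \rho_{\rm f}=\frac{{\rm tr}\,P\mathcal N}{N_c},\qquad \rho=\rho_{\rm d}+\rho_{\rm f}.
$$

These are the densities of excitations in the dispersive bands, in the flat band, and in total. From $\gamma^2\le\gamma$ we get $(\gamma-\Pi)^2\le\mathcal N$. Hence

$$
|{\rm tr}\,Z(\gamma-\Pi)|\le\|Z\|_2\sqrt{\rho N_c},\qquad\text{and}\qquad |{\rm tr}\,Z(\gamma-\Pi)|\le2\|Z\|_2\sqrt{\rho_{\rm d}N_c}\ \ \text{if }PZP=0.
\tag{B1}
$$

In particular,

$$
\langle M\rangle=N_c\big[1-\rho_{\rm f}+O(\sqrt{\rho_{\rm d}})\big].
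\tag{B2}
$$

**Lemma 2.** *In any ground state of $H[\theta]$, each dispersive excitation mode of momentum $p$ has occupation at most $CU^2/E_p^2$. Hence $\rho_{\rm d}\le CU^2\ell$. In $\Omega$, also $\rho_{\rm f}\le\rho_{\rm d}$.*

*Proof.* This is the usual pull-through argument. Let $a$ annihilate an upper-band particle or a lower-band hole, and let $\Phi$ be the ground state. Then

$$
(H[\theta]-\mathcal E[\theta]+E_p)\,a\Phi=-[a,V-\eta M_\theta]\Phi .
$$

We have $\|[a,M_\theta]\|=1$. Up to an adjoint and a sign, $O=[a,V]$ equals $U\sum_xf_xc_{x\sigma}(n_{x\bar\sigma}-\frac12)$ with $\|f\|=1$. Thus $\{O,O^\dagger\}=U^2/4$. It follows that $\|a\Phi\|\le(U/2+\eta)/E_p$. Averaging $\min(1,CU^2/E_p^2)$ gives the bound on $\rho_{\rm d}$.

In $\Omega$ the particle numbers equal those of $\Pi$. For each spin, every flat-band excitation is therefore compensated by a dispersive one. ∎

### 2. The rotated interaction

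For a one-particle unitary $W$, put $f_{x\sigma}=We_{x\sigma}$ and $V^W=\Gamma(W)V\Gamma(W)^\dagger$. Suppose that the $2\times2$ block $(W^\dagger\Pi W)_{xx}$ has unit trace, and write it as $\frac12(1+\mathbf m_x\cdot\boldsymbol\sigma)$. Wick's theorem gives the operator identity

$$
V^W=-\frac U4\sum_x|\mathbf m_x|^2-\frac U2:\!d\Gamma(W\,\mathbf m\cdot\boldsymbol\sigma\,W^\dagger)\!:+\,U\sum_x:\!n(f_{x\uparrow})\,n(f_{x\downarrow})\!: ,
\tag{B3}
$$

where $n(f)=c^\dagger(f)c(f)$. For $W=1$, $\mathbf m_x=\frac12\chi_x\hat{\mathbf z}$.

**Lemma 3.** *In $:\!n_{x\uparrow}n_{x\downarrow}\!:$, replace the wavefunctions in $j$ of the four fermion operators by vectors of norms at most $z_1,\dots,z_j$. The sum over $x$ of the absolute expectation values is at most $CN_cz_1\cdots z_j$ times*

$$
\sqrt{\rho_{\rm d}}+\rho\quad(j=1),\qquad \sqrt\rho\quad(j=2,3),\qquad 1\quad(j=4).
$$

*Proof.* Split each unreplaced operator into its flat and dispersive parts, and into parts that create and annihilate excitations. In a normal-ordered product, any annihilator can be moved next to the ket, and any creator next to the bra. Doing this with one unreplaced factor and applying Cauchy–Schwarz in $x$ gives $\sqrt\rho$. It gives $\sqrt{\rho_{\rm d}}$ if that factor is dispersive.

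It remains to treat $j=1$ with three flat factors. The flat parts of $c^\dagger_\uparrow$ and $c_\downarrow$ are annihilators, and those of $c_\uparrow$ and $c^\dagger_\downarrow$ are creators. Any three of them include one of each kind. Moving one to each side gives $\rho$. ∎

## Appendix C: Lower bound on the superfluid weight

Assume $\eta\ge U^2\ell^{3/2}$. Let $k$ be the smallest multiple of $k_0$ above $U\ell$, and set

$$
\theta_0=\ell^{-1/2},\qquad \theta_x=\theta_0\cos kx_1,\qquad \delta=\theta_0k\sqrt\ell .
$$

Then $U\ell\le\delta\le2U\ell$ and $\eta\le\theta_0U$. Lemma 2 gives $\sqrt{\rho_{\rm d}}\le C\theta_0\delta$.

### 1. The band-diagonal rotation

Define

$$
X=P\theta P+P_+\theta P_++P_-\theta P_-,\qquad u=e^{-iX\sigma_y/2},\qquad W=u^\dagger R .
$$

The unitary $u$ commutes with all three band projectors, so it preserves $\rho_{\rm d}$. Since $V^R=V$,

$$
\tilde H:=\Gamma(u)^\dagger H[\theta]\Gamma(u)=d\Gamma(u^\dagger hu)+V^W-\eta\,d\Gamma(W\varepsilon\sigma_zW^\dagger).
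$$

If $\Psi$ is a ground state of $\tilde H$, the variational principle gives

$$
\langle\tilde H-H[0]\rangle_\Psi\le\mathcal E[\theta]-\mathcal E[0]\le\langle\tilde H-H[0]\rangle_\Omega .
\tag{C1}
$$

Each band projector $P_m$ changes by at most $C\min(1,k/\kappa)$ under $p_1\to p_1+k$. Therefore

$$
\|[P_m,\theta]e_x\|^2\le\theta_0^2\,\|[P_m,e^{ikx_1}]e_x\|^2\le C\delta^2 .
$$

Now $\theta-X=\sum_mP_m[P_m,\theta]$, and $\theta$ is diagonal. Duhamel's formula gives

$$
\|(W-1)e_{x\sigma}\|\le\tfrac12\|(\theta-X)e_x\|\le C\delta,\qquad \|W-1\|\le C\theta_0 .
\tag{C2}
$$

The positive operator $\Xi=P\theta Q\theta P$ satisfies

$$
\|\Xi\|\le\theta_0^2,\qquad \|\Xi e_x\|\le C\theta_0\delta,\qquad {\rm tr}\,\Xi\le C\delta^2N_c .
\tag{C3}
$$

Let $(\mathcal L\theta)_x=\sum_y|P_{xy}|^2(\theta_x-\theta_y)$. Inversion about each site is a symmetry of $h$. Hence $(\mathcal L\theta)_x=\lambda_x\theta_x$, with $\lambda_x=\sum_y|P_{xy}|^2[1-\cos k(x_1-y_1)]\ge0$. The sum of $\lambda_x$ over one cell is

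$$
\lambda=\overline{\sin^2(\varphi_{p+(k,0)}-\varphi_p)}=\frac{k^2}{4\pi}\big(\ell+O(\ln\ell)\big).
\tag{C4}
$$

Indeed, the region $\kappa<2k$ contributes $O(k^2)$. Outside it the summand is $k^2(\partial_1\varphi_p)^2+O(k^3/\kappa^3)$, and (2) applies.

### 2. Evaluation of the energy difference

We claim that every state with $\sqrt{\rho_{\rm d}}\le C\theta_0\delta$ and $\rho\le C\theta_0\delta$ satisfies

$$
\langle\tilde H-H[0]\rangle=\frac U{16}\theta_0^2\lambda N_c-\frac U8\,{\rm tr}\,\Xi\mathcal N+O(\theta_0U\delta^2N_c).
\tag{C5}
$$

*Kinetic term.* The operator $u^\dagger hu-h$ is band diagonal, vanishes on the flat band, and has zero trace against $\Pi$. Its norm is at most $\frac12\|[h,X]\|\le\frac12\|[h,\theta]\|\le C\theta_0k$. Its expectation is thus at most $C\theta_0k\rho_{\rm d}N_c\le C\theta_0U\delta^2N_c$ in absolute value.

*Constant term in (B3).* We have

$$
u\Pi u^\dagger=P_-+\tfrac12P\,(1+\sigma_z\cos X+\sigma_x\sin X).
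$$

So the unit-trace condition holds, $m^y_x=0$, and $\mathbf m_x=0$ on B. On A and C, let $\langle\cdot\rangle_x$ denote the expectation in the unit vector $\sqrt2Pe_x$. Then

$$
m^z_x+im^x_x=\tfrac12\big\langle e^{i(X-\theta_x)}\big\rangle_x,\qquad \langle X-\theta_x\rangle_x=-2\lambda_x\theta_x,\qquad \langle(X-\theta_x)^2\rangle_x\le2\|[\theta,P]e_x\|^2 .
$$

It follows that

$$
|m^z_x-\tfrac12|\le C\delta^2,\qquad |\mathbf m_x-\tfrac12\hat{\mathbf z}|\le C\delta^2/\theta_0 .
\tag{C6}
$$

Since $\|X\|\le\theta_0$, we have $1-|\langle e^{iX}\rangle_x|^2=(1+O(\theta_0^2))\,{\rm Var}_x X$. Using $\sum_y|P_{xy}|^2=\frac12$ on A and C,

$$
\sum_x{\rm Var}_xX=2\langle\theta,\mathcal L\theta\rangle-4\|\mathcal L\theta\|^2=\theta_0^2\lambda N_c\,(1+O(\lambda)).
$$

The constant term in (B3) therefore changes by $\frac U{16}\theta_0^2\lambda N_c(1+O(\theta_0^2))$.

*One-body terms.* For $g=\varepsilon$ or $g=\chi$, put $Z_g=Wg\sigma_zW^\dagger-g\sigma_z$. By (C2), $\|Z_g\|_2\le C\delta\sqrt{N_c}$. Its flat-band block is

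$$
PZ_gP=(u^\dagger PR^2Pu^\dagger-P)\,\sigma_z .
$$

Split $\Theta=\theta\sigma_y$ into parts $\Theta_0$ and $\Theta_1$ that are diagonal and off-diagonal with respect to $P$ and $Q$. Two applications of Duhamel's formula give

$$
PR^2P=Pu^2-\int_{0<s<t<1}Pe^{-i(1-t)\Theta_0}\,\Theta_1\,e^{-i(t-s)\Theta}\,\Theta_1\,e^{-is\Theta_0}P\;ds\,dt .
$$

Replacing the exponentials in the integral by $1$ costs at most $C\theta_0\|\Theta_1\|_2^2$ in trace norm. Since $P\Theta_1^2P=\Xi$,

$$
\|PZ_gP+\tfrac12\Xi\sigma_z\|_1\le C\theta_0\delta^2N_c .
$$

The other blocks are bounded by (B1). Thus, with no assumption on $\rho_{\rm f}$,

$$
{\rm tr}\,Z_g(\gamma-\Pi)=\tfrac12{\rm tr}\,\Xi\mathcal N+O(\theta_0\delta^2N_c),\qquad |{\rm tr}\,Z_\varepsilon\gamma|\le C\delta^2N_c .
\tag{C7}
$$

The second estimate also uses ${\rm tr}\,Z_\varepsilon\Pi=\sum_x\chi_x(m_x^z-\frac12)$, (C3) and (C6).

The change of the field term is $-\eta\,{\rm tr}\,Z_\varepsilon\gamma=O(\theta_0U\delta^2N_c)$. The change of the one-body term in (B3) is $-\frac U4{\rm tr}\,Z_\chi(\gamma-\Pi)$, plus a term containing $\mathbf m-\frac12\chi\hat{\mathbf z}$. By (B1) and (C6), the latter is at most $CU\delta^2\theta_0^{-1}\sqrt\rho\,N_c$. This is within the error of (C5), because $\sqrt\rho\le\theta_0^2$ for small $U$.

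*Quartic term.* Expand $f_{x\sigma}=e_{x\sigma}+(W-1)e_{x\sigma}$. Lemma 3 and (C2) bound the change by

$$
CUN_c\big[\delta(\sqrt{\rho_{\rm d}}+\rho)+\delta^2\sqrt\rho+\delta^4\big]\le C\theta_0U\delta^2N_c .
$$

This proves (C5).

### 3. Flat-band excitations in the twisted ground state

By Lemma 2, (C5) applies to $\Omega$. The upper inequality in (C1) then gives

$$
\mathcal E[\theta]-\mathcal E[0]\le CU\delta^2N_c .
\tag{C8}
$$

Let $\Phi=\Gamma(u)\Psi$, and let $\Omega'$ be the untwisted ground state at field $\eta/2$. Theorem 1(b) and the variational principle give

$$
\mathcal E_{\eta/2}[0]\le\mathcal E_{\eta/2}[\theta]\le\mathcal E_\eta[\theta]+\tfrac\eta2\langle M_\theta\rangle_\Phi,\qquad
\mathcal E_\eta[0]\le\mathcal E_{\eta/2}[0]-\tfrac\eta2\langle M\rangle_{\Omega'} .
$$

Adding these and using (C8), (B2) and Lemma 2, we find

$$
\langle M_\theta\rangle_\Phi\ge N_c\big(1-C\theta_0\delta-CU\delta^2/\eta\big).
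$$

On the other hand, $\langle M_\theta\rangle_\Phi=\langle M\rangle_\Psi+{\rm tr}\,Z_\varepsilon\gamma_\Psi$. By (B2) and (C7),

$$
\rho_{\rm f}(\Psi)\le C\theta_0\delta+CU\delta^2/\eta\le C\theta_0\delta .
\tag{C9}
$$

The last step is the only place where the lower limit on $\eta$ is used. Thus (C5) also applies to $\Psi$.

### 4. Excitations near the touching point

It remains to bound ${\rm tr}\,\Xi\mathcal N$ in $\Psi$. The total density (C9) is not sufficient, because $\Xi$ is concentrated near the touching point.

Write $\Xi_\downarrow=\Xi\otimes|{\downarrow}\rangle\langle{\downarrow}|=\sum_j|\phi_j\rangle\langle\phi_j|$. Since $\Psi$ is a ground state on the whole Fock space,

$$
0\le\sum_j\big\langle c^\dagger(\phi_j)\,[\tilde H,c(\phi_j)]\big\rangle_\Psi .
\tag{C10}
$$

The kinetic term contributes nothing, since $u^\dagger hu\,\phi_j=0$. By (C2) and (C3), the field term contributes $-\eta\,{\rm tr}\,\gamma\Xi_\downarrow+O(\eta\theta_0\delta^2N_c)$. The interaction contributes

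$$
-U\sum_{x,\sigma}\Big\langle c^\dagger(\Xi_\downarrow f_{x\sigma})\,c(f_{x\sigma})\big(n(f_{x\bar\sigma})-\tfrac12\big)\Big\rangle .
$$

Here $\|\Xi_\downarrow f_{x\sigma}\|\le C\theta_0\delta$. Replacing $f$ by $e$ in the last three operators therefore costs $O(\theta_0U\delta^2N_c)$. Next insert

$$
n_{x\bar\sigma}-\tfrac12=\;:\!n_{x\bar\sigma}\!:-\tfrac14\sigma\chi_x,\qquad \sigma=\pm1 .
$$

The constant gives $-\frac U4{\rm tr}\,\gamma\Xi_\downarrow+O(\theta_0U\delta^2N_c)$. The remaining product is already normal ordered: its first factor is a pure creator, and $\Pi$ has no contractions between opposite spins. By Lemma 3 it contributes $O(\theta_0U\delta^2N_c)$.

Inequality (C10) now reads

$$
\big(\tfrac U4+\eta\big)\,{\rm tr}\,\gamma\Xi_\downarrow\le C\theta_0U\delta^2N_c .
$$

Exchanging $c$ with $c^\dagger$ and $\downarrow$ with $\uparrow$ gives the same bound for the spin-up holes. Hence ${\rm tr}\,\Xi\mathcal N\le C\theta_0\delta^2N_c$.

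Combining this with (C1) and (C5),

$$
\mathcal E[\theta]-\mathcal E[0]\ge N_c\Big(\frac U{16}\theta_0^2\lambda-C\theta_0U\delta^2\Big).
$$

Equations (6) and (C4) then give $D_L\ge\frac U{4\pi}(\ell-C\sqrt\ell)$. With (A2), this proves (8). ∎

## Appendix D: Upper bound on the superfluid weight

### 1. Equivalence with the Kohn curvature

Multiply the hopping on each bond $b=(x,y)$ by $e^{ia_b\sigma_y}$. In the variables of (3), this is an ordinary vector potential. Conjugation by $\Gamma(R)$ shows that the phase $\theta$ is equivalent to $a_b=(\theta_x-\theta_y)/2$.

The Hessian of the ground-state energy with respect to the $a_b$ is

$$
\mathcal K_{bb'}=\delta_{bb'}\langle t_b\rangle-2\,{\rm Re}\,\big\langle j_b(H[0]-\mathcal E[0])^{-1}j_{b'}\big\rangle ,
$$

where $j_b$ and $t_b$ are the first and second derivatives of the bond term. The current $j_b$ flips one spin. By Lemma 1, $j_b\Omega$ has excitation energy at least $2\eta$.

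As in Ref. [18], choose a bounded function $f(t)$ that decays faster than any power and satisfies $\int f(t)e^{i\omega t}dt=1/\omega$ for $|\omega|\ge2\eta$. The second term of $\mathcal K_{bb'}$ equals $-\int f(t)\langle[j_{b'},j_b(t)]\rangle\,dt$. The Lieb–Robinson bound then shows that $\mathcal K_{bb'}$ decays faster than any power of the distance, uniformly in $L$ at fixed $U$ and $\eta$.

For $\theta=\cos k_0x_1$ we have $a_b=-\frac14k_0\sin k_0x_1+O(k_0^2)$ on horizontal bonds oriented with $x_1-y_1=\frac12$, and $a_b=0$ on vertical ones. The decay of $\mathcal K$ allows both sines in the quadratic form to be evaluated at the same point, with relative displacement error $O(k_0)$. Therefore

$$
D_L=\frac1{4N_c}\sum_{b,b'\ {\rm horizontal}}\mathcal K_{bb'}+o(1)=\frac1{N_c}\,\partial_a^2\mathcal E_a\big|_{a=0}+o(1),
\tag{D1}
$$

where $\mathcal E_a$ is the ground-state energy with $h(p)$ replaced by $h(p_1+a\sigma_y,p_2)$. The same argument with $a_b\propto\sin k_0x_2$ identifies (D1) with the transverse response.

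### 2. Trial state

Primes now denote derivatives in $p_1$ or in $a$. For $\sigma_y=\pm1$, let $u_a(p)$ rotate the (A, C) components by the angle

$$
\psi_\pm=\varphi_{p\pm(a,0)}-\varphi_p\quad\text{if }\kappa>U,\qquad \psi_\pm=0\quad\text{otherwise}.
$$

The energy of $\Gamma(u_a)\Omega$ bounds $\mathcal E_a$ from above and equals it at $a=0$. Its second derivative therefore bounds $\partial_a^2\mathcal E_a$. We evaluate this derivative per cell, using (B3) with $W=u_a^\dagger$, together with

$$
|\varphi'|\le C/\kappa,\qquad |\varphi''|\le C/\kappa^2,\qquad |E''|\le C/\kappa,\qquad \rho\le CU^2\ell .
$$

*Kinetic term.* For $\kappa>U$, the rotated Bloch matrix is $E_{p\pm(a,0)}(P_+-P_-)$. The filled band gives $-2\int_{\kappa>U}E_p''\,d^2p/(2\pi)^2$ as $L\to\infty$. This is a boundary integral of size $O(U)$. By Lemma 2, the excitations give at most $C\int_{\kappa>U}U^2\kappa^{-3}d^2p\le CU$. The disc $\kappa\le U$ gives $O(U^2)$.

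*Constant term.* On the A and C components, $\Pi=\frac12(1+P\sigma_z)$. Thus $\mathbf m_x=\mu_x\hat{\mathbf z}$, with

$$
\mu_{\rm A}=\overline{\sin(\varphi+\psi_+)\sin(\varphi+\psi_-)},\qquad \mu_{\rm C}=\overline{\cos(\varphi+\psi_+)\cos(\varphi+\psi_-)},\qquad \mu_{\rm B}=0 .
$$

The first two are even in $a$, equal $\frac12$ at $a=0$, and have second derivatives $O(\ell)$. Their sum is $\overline{\cos(\psi_+-\psi_-)}$. By (2), as $L\to\infty$ the second derivative of $-\frac U4(\mu_{\rm A}^2+\mu_{\rm C}^2)$ tends to

$$
U\int_{\kappa>U}\frac{d^2p}{(2\pi)^2}\,(\varphi_p')^2=\frac U{4\pi}\,\ell+O(U).
$$

*One-body terms.* The second derivative of $W\mu\sigma_zW^\dagger$ has a Bloch matrix of norm at most $C(\ell+\kappa^{-2}\mathbf 1_{\kappa>U})$. Its Hilbert–Schmidt norm is therefore at most $C\sqrt{N_c}/U$. By (B1), it contributes at most $C\sqrt\rho\le CU\sqrt\ell$. The field term contributes at most $C\eta\int_{\kappa>U}\kappa^{-2}d^2p\le C\eta\ell\le CU\sqrt\ell$.

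*Quartic term.* The first and second derivatives of $f_{x\sigma}=u_a^\dagger e_{x\sigma}$ have norms at most $C\sqrt\ell$ and $C/U$. Lemma 3 bounds the contribution by

$$
CU\big[U^{-1}(\sqrt{\rho_{\rm d}}+\rho)+\ell\sqrt\rho\big]\le CU\sqrt\ell .
$$

Adding these terms and using (D1) gives $\limsup_LD_L\le\frac U{4\pi}(\ell+C\sqrt\ell)$. With (A2), this proves (7). ∎
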